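# Minimax optimal approaches to the mixed likelihood-free testing problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a small proportion $\delta$ of signal in an unlabeled sample, when background and signal are known only through labeled samples. Gerber, Jiang, Polyanskiy and Sun (2023) posed this problem under kernel separation and left open how its difficulty depends on $\delta$, on the error probability and on misspecification. We determine the minimax separation up to constants for every bounded kernel, uniformly in $\delta$ and the error probability. We also find the sharp cost of misspecification at small separation, and the minimax rate for Hölder densities. The background sample must grow like $\delta^{-2}$ however large the unlabeled sample is, while the signal sample need not grow at all.

## 1 Introduction

Many searches for a rare phenomenon have the same form. A simulator supplies labeled examples of background and signal, an experiment supplies unlabeled observations, and one must decide whether the experiment contains any signal. In particle physics (Cowan et al., 2011), both the signal proportion and the tolerated error probability are very small. This is a label shift problem: the class conditionals are shared by simulator and experiment, and the question concerns the class proportion in the experiment.

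Two lines of theoretical work bear on it. The first estimates class proportions by matching distributions (Iyer et al., 2014; Lipton et al., 2018; Dussap et al., 2023). Maity, Sun and Banerjee (2022) show that this approach yields minimax optimal classifiers when the classes are separated by a fixed amount. The second studies likelihood-free testing, where the separation may vanish but the unlabeled sample comes from a single class (Huang and Meyn, 2012; Gerber and Polyanskiy, 2024). Later work covers small error probabilities (Gerber, Han and Polyanskiy, 2023), Gaussian sequence models (Jia and Polyanskiy, 2025) and an asymmetric variant (Kumar et al., 2026).

Gerber, Jiang, Polyanskiy and Sun (2023), henceforth GJPS, joined the two settings. Suppose there are $n$ labeled samples per class and $m$ unlabeled ones. The classes are $\varepsilon$ apart in maximum mean discrepancy (MMD), for a kernel with eigenvalues $\lambda$, and the misspecification level is $R$. Let $L=\log(1/\alpha)$. In our notation, GJPS show that error $\alpha$ is attainable if

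$$n\wedge m\gtrsim\frac{(1+R)^2\lambda_1L}{\delta^2\varepsilon^2},\qquad \sqrt{n(n\wedge m)}\gtrsim\frac{\|\lambda\|_2L}{\delta\varepsilon^2},$$

and only if

$$m\gtrsim\frac{\lambda_1L}{\delta^2\varepsilon^2},\qquad n\gtrsim\frac{\Lambda\sqrt L}{\varepsilon^2},\qquad \delta m+\sqrt{mn}\gtrsim\frac{\Lambda\sqrt L}{\delta\varepsilon^2}.$$

Here $\Lambda\le\|\lambda\|_2$ is a truncated norm that depends on the eigenfunctions. They list four gaps, in $\Lambda$, $R$, $\alpha$ and $\delta$, and single out $\delta$ as the most important. To our knowledge these remain the best bounds for the mixed problem.

We close the gaps in $\delta$, $\alpha$ and $\Lambda$ at every separation, and the gap in $R$ at small separation. The starting point is the lower bound of Maity et al. (2022). They perturb the two class conditionals in opposite directions, so that the law of the unlabeled data does not move. We weight the two perturbations in the ratio $\delta:(1-\delta)$, which gives bounds that hold for every $m$. As in their work, the minimax rate is the sum of a parametric and a non-parametric term. To reach all kernels and error probabilities, we add a Gaussian rounding of a semidefinite program and a comparison with a Gaussian experiment.

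Section 2 formulates the problem. Sections 3 and 4 treat well-specified and misspecified mixtures, and Section 5 treats Hölder densities. Section 6 proves the main lower bound, and Section 7 discusses the results. The remaining proofs are in the appendices.

## 2 Setup

### 2.1 Notations and definitions

Densities are taken with respect to a probability measure $\mu$ on a space $\mathcal X$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. For operators, $\|\cdot\|_{\rm op}$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. The squared Hellinger distance is $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$.

Let $K$ be a measurable positive semidefinite kernel with $\kappa=\sup_xK(x,x)<\infty$, viewed also as an operator on $L^2(\mu)$. Put $\|h\|_K^2=\langle h,Kh\rangle$, so the MMD between densities $f$ and $g$ is $\|g-f\|_K$. Centering the kernel does not change the MMD, so we assume $K1=0$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenfunctions $e_j$ satisfy $\sum_j\lambda_je_j^2\le\kappa$ almost everywhere.

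### 2.2 Mixed likelihood-free testing

We observe three independent i.i.d. samples:

- $X$, of size $n_0$, from the background density $f$;
- $Y$, of size $n_1$, from the signal density $g$;
- $Z$, of size $m$, from a density $z$.

Fix a bound $M\ge2$.

**Definition 1 (distribution class).** $\mathcal P(\varepsilon)$ is the set of triples $(f,g,z)$ such that $f,g\le M$, $\|g-f\|_K\ge\varepsilon$, and $z=(1-\nu)f+\nu g$ for some $\nu\in[0,1]$.

We test $H_0:\nu=0$ against $H_1:\nu\ge\delta$. The *total error* of a randomized test is the sum of its worst-case errors of the two types. The *minimax separation* $\varepsilon^*$ is the infimum of the $\varepsilon$ for which some test has total error at most $\alpha$ on $\mathcal P(\varepsilon)$.

Throughout, $0<\delta\le1/2$, $0<\alpha\le1/4$ and $0\le n_1\le n_0$. We write

$$L=\log(1/\alpha),\qquad u=\delta^2(n_0\wedge m),\qquad w=u+n_1 .$$

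Because the densities are bounded, the difficulty depends on more than the spectrum of $K$. The next definition captures this.

**Definition 2 (moduli of the kernel).** Let $\mathcal C$ be the set of finite-rank operators $\Sigma=\sum_j\varphi_j\otimes\varphi_j$ whose diagonal $\Sigma(x,x)=\sum_j\varphi_j(x)^2$ is at most $1$ almost everywhere. For $p\in\{1,2\}$, set

$$\omega_p(r)=\sup\{\operatorname{tr}(K\Sigma):\ \Sigma\in\mathcal C,\ \|\Sigma\|_p\le r\}.$$

On a finite alphabet these are semidefinite programs. Each $\omega_p$ is nondecreasing, and rescaling $\Sigma$ gives

$$\omega_p(tr)\le t\,\omega_p(r)\qquad(t\ge1).\tag{1}$$

We also have

$$\lambda_1r\wedge\frac{\lambda_1}{\|e_1\|_\infty^2}\le\omega_1(r)\le\lambda_1r,\qquad \|\lambda\|_2r\wedge\frac{\|\lambda\|_2^2}{\kappa}\le\omega_2(r)\le\|\lambda\|_2r.\tag{2}$$

The upper bounds are Hölder's inequality for operators. For the lower bounds, take multiples of $e_1\otimes e_1$ and of the finite-rank truncations of $K$.

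## 3 Well-specified mixtures

We begin with a bound that applies to every test.

**Theorem 3 (lower bound for well-specified mixtures).** There is an absolute constant $c>0$ such that

$$(\varepsilon^*)^2\ge c\Big\{\omega_1\big(L/u\big)+\omega_2\big(\sqrt{L/(uw)}\big)\Big\}.$$

To match it, we use a bilinear statistic. Split each sample into halves, and let $X',X'',Y',Y'',Z',Z''$ denote unbiased estimates of the corresponding densities. If $n_1\ge u$, we reject when

$$\Big\langle \frac{Z'-X'}{\delta}-\frac{Y'-X'}2,\ Q\,(Y''-X'')\Big\rangle>0.\tag{3}$$

This is a decoupled form of the GJPS statistic, with $K$ replaced by an operator $Q$ chosen by duality. If $n_1<u$, we ignore the signal sample and reject when

$$\Big\langle \frac{Z'-X'}{\delta},\ Q\,\frac{Z''-X''}{\delta}\Big\rangle>\frac12.\tag{4}$$

We analyze these rules for Gaussian estimates. We then show that the actual samples support a test that is essentially as good.

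**Theorem 4 (upper bound for well-specified mixtures).** There is a constant $C$, depending only on $M$, such that

$$(\varepsilon^*)^2\le C\Big\{\omega_1\big(L/u\big)+\omega_2\big(\sqrt{L/(uw)}\big)\Big\}.$$

The proofs are in Section 6 and Appendix A. Together they give, for every kernel,

$$(\varepsilon^*)^2\asymp\omega_1\Big(\frac{L}{\delta^2(n_0\wedge m)}\Big)+\omega_2\Bigg(\sqrt{\frac{L}{\delta^2(n_0\wedge m)\,\{\delta^2(n_0\wedge m)+n_1\}}}\Bigg).\tag{5}$$

The first term is the cost of detecting a shift in a known direction. The second is the cost of not knowing the direction.

**Remark 5.** Suppose $\varepsilon^2$ is at most a small constant times $(\lambda_1/\|e_1\|_\infty^2)\wedge(\|\lambda\|_2^2/\kappa)$. This threshold is at least $\lambda_1^2/\kappa$. By (2) and (5), total error $\alpha$ is attainable if and only if, up to constants,

$$n_0\wedge m\gtrsim\frac{\lambda_1L}{\delta^2\varepsilon^2}\qquad\text{and}\qquad (n_0\wedge m)\{\delta^2(n_0\wedge m)+n_1\}\gtrsim\frac{\|\lambda\|_2^2L}{\delta^2\varepsilon^4}.\tag{6}$$

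For $n_0=n_1=n$, the second condition reads $\sqrt{n(n\wedge m)}\gtrsim\|\lambda\|_2\sqrt L/(\delta\varepsilon^2)$. This improves the upper bound of GJPS by the factor $\sqrt L$ that they expected could be removed.

**Remark 6.** GJPS argue that when $m$ is large, $n$ need not grow as $\delta\to0$, because it should suffice to estimate both classes to accuracy $\varepsilon/10$. Theorem 3 shows that this is not so. The shift to be detected has size $\delta\varepsilon$, and the background must be known to that accuracy along the direction of the shift.

Their intuition is correct for the signal sample. Once the first condition in (6) holds, $n_1\gtrsim\|\lambda\|_2^2/(\lambda_1\varepsilon^2)$ suffices, whatever $\delta$ and $\alpha$ are.

**Remark 7.** An estimator of $\nu$ that is accurate to less than $\delta/2$ with probability $1-\alpha/2$ gives a test with total error $\alpha$. Our lower bounds therefore also apply to class proportion estimation under label shift.

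## 4 Misspecified mixtures

GJPS also allow $z$ to lie off the line through $f$ and $g$. In this section $n_0=n_1=n$, as in their work.

**Definition 8 (misspecified class).** $\mathcal P(\varepsilon,R)$ is the set of triples of densities bounded by $M$ such that, with $\Delta=g-f$,

$$\|\Delta\|_K\ge\varepsilon,\qquad z=f+\nu\Delta+\rho,\qquad\langle\rho,K\Delta\rangle=0,\qquad\|\rho\|_K\le R\|\Delta\|_K.$$

The hypotheses are again $\nu=0$ and $\nu\ge\delta$. Consider the conditions

$$n\wedge m\ge\frac{a\lambda_1L}{\delta^2\varepsilon^2},\qquad n\ge\frac{aR^2\lambda_1L}{\delta^2\varepsilon^2},\qquad n(n\wedge m)\ge\frac{a\|\lambda\|_2^2L}{\delta^2\varepsilon^4}.\tag{7}$$

When $\lambda_2>0$, let $\varepsilon_0^2=\min\{\lambda_1/\|e_1\|_\infty^2,\ \lambda_2/\|e_2\|_\infty^2,\ \|\lambda\|_2^2/\kappa\}$. Note that $\varepsilon_0\ge\lambda_2/\sqrt\kappa$.

**Theorem 9 (lower bound for misspecified mixtures).** There is an absolute constant $c>0$ with the following property. If $\lambda_2>0$, $(1+R)\varepsilon\le c\varepsilon_0$, and some test has total error at most $\alpha$ on $\mathcal P(\varepsilon,R)$, then (7) holds with $a=c$.

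**Theorem 10 (upper bound for misspecified mixtures).** There is a constant $C$, depending only on $M$, such that if (7) holds with $a=C$, then some test has total error at most $\alpha$ on $\mathcal P(\varepsilon,R)$.

**Remark 11.** The cost of misspecification falls entirely on the simulations. The factor $(1+R)^2$ that GJPS require of $m$ is unnecessary.

## 5 Hölder class conditionals

Our method also applies to Hölder class conditionals, which is the smoothness assumption of Maity et al. (2022). Let $\mu$ be Lebesgue measure on $[0,1]^d$. The $\beta$-Hölder norm is the maximum of the sup norms of the derivatives up to order $\lceil\beta\rceil-1$ and the Hölder seminorms of the top derivatives. In Definition 1, require $f$ and $g$ to have norm at most $M$, and replace the separation by $\int|g-f|\ge\varepsilon$.

**Theorem 12 (minimax rate for Hölder class conditionals).** With constants depending only on $\beta$, $d$ and $M$,

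$$\varepsilon^*\asymp1\wedge\Big\{\Big(\frac Lu\Big)^{1/2}+\Big(\frac L{uw}\Big)^{\frac{\beta}{4\beta+d}}\Big\}.$$

## 6 Proof of Theorem 3

We first hide a perturbation from the larger of the samples $X$ and $Z$. We then build a random perturbation from a nearly optimal $\Sigma$ in Definition 2. We use the Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6): the two errors of any test between $P_0$ and $P_1$ sum to at least $\frac12e^{-\mathrm{KL}(P_1\|P_0)}$.

### 6.1 Hiding the perturbation

Let $h$ be a random function with $|h|\le1/2$ and $\int h\,d\mu=0$. Under $H_0$, take $(f,g,z)=(1,1+h,1)$. Under $H_1$, take

$$(f,g,z)=\begin{cases}(1,\ 1+h,\ 1+\tau h),&\tau=\delta,&\text{if }m\le n_0,\\ (1+\tau h,\ 1+h,\ 1),&\tau=-\delta/(1-\delta),&\text{if }m>n_0.\end{cases}\tag{8}$$

In both cases $z=(1-\delta)f+\delta g$ and $|\tau|\le2\delta\le1$. All the densities lie in $[1/2,3/2]$, and $g-f$ is a multiple of $h$ by a factor of at least $1$. The second case is the device of Maity et al. (2022): the two perturbations cancel in the mixture.

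Let $P_h$ be the law of the data under (8) given $h$. Let $P_0$ and $P_1$ be the laws under the two hypotheses after averaging over $h$. Let $D$ denote the data under $P_1$.

**Lemma 13.**

1. $\mathrm{KL}(P_h\|P_{h'})\le8w\|h-h'\|^2$.
2. $\mathrm{KL}(P_1\|P_0)\le4u\,\mathbb E\|\mathbb E[h\mid D]\|^2$.
3. If the prior is conditioned on an event $E$ determined by $h$, the resulting laws satisfy $\mathrm{KL}(P_1^E\|P_0^E)\le\{\mathrm{KL}(P_1\|P_0)+\log2\}/\mathbb P(E)$.

*Proof.* One of the samples $X,Z$ has density $1$ under both hypotheses and can be discarded. Call the other one $U$. Its size is $s=n_0\wedge m$.

For part 1, bound KL by $\chi^2$. Since the densities are at least $1/2$, the divergence is at most $2(\tau^2s+n_1)\|h-h'\|^2$. Finally, $\tau^2s+n_1\le4w$.

For part 2, note that $Y$ has the same law under $P_0$ and $P_1$. Under $P_0$, the sample $U$ is independent of $Y$ and has density $1$. Under $P_1$, the conditional density of $U_i$ given $(Y,U_{<i})$ is $1+\tau\mathbb E[h\mid Y,U_{<i}]$. The chain rule and Jensen's inequality give

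$$\mathrm{KL}(P_1\|P_0)\le\tau^2\sum_{i\le s}\mathbb E\|\mathbb E[h\mid Y,U_{<i}]\|^2\le\tau^2s\,\mathbb E\|\mathbb E[h\mid D]\|^2.$$

For part 3, consider the divergence between the two joint laws of $(1_E,Y,U)$. Conditioning on $1_E$ shows that it is at least $\mathbb P(E)\,\mathrm{KL}(P_1^E\|P_0^E)$. Under $H_0$, $U$ is independent of $(1_E,Y)$, and this pair has the same law under both hypotheses. So the divergence equals $\mathrm{KL}(P_1\|P_0)+I(1_E;U\mid Y)$, with the mutual information computed under $H_1$. That information is at most $\log 2$. ∎

### 6.2 Construction of the prior

Fix $p\in\{1,2\}$ and $r>0$ with $\omega_p(r)>0$. Choose $\Sigma\in\mathcal C$ such that

$$\|\Sigma\|_p\le r,\qquad T:=\operatorname{tr}(K\Sigma)\ge\omega_p(r)/2.$$

Write $\Sigma=\sum_{j\le J}\sigma_j\psi_j\otimes\psi_j$ with orthonormal $\psi_j$. For $\xi\sim N(0,I_J)$, put

$$G=\sum_j\sqrt{\sigma_j}\,\xi_j\psi_j,\qquad a(x)=\mathbb P(|G(x)|\le1),\qquad F=\frac{(-1)\vee(G\wedge1)}{a},\qquad h=\frac{F-\int F\,d\mu}{6}.$$

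Truncated Gaussians are a classical rounding tool in Grothendieck-type inequalities (Rietz, 1974; Charikar and Wirth, 2004).

The variance of $G(x)$ is at most $1$, so $a\ge2/3$. Hence $|F|\le3/2$ and $|h|\le1/2$. The map $\xi\mapsto h(\xi)$ is odd, and

$$\|h(\xi)-h(\xi')\|^2\le\frac1{16}\sum_j\sigma_j(\xi_j-\xi_j')^2.\tag{9}$$

**Lemma 14 (separation).** The event $E=\{\|h\|_K^2\ge\omega_p(r)/288\}$ has probability at least $1/1000$.

*Proof.* Gaussian integration by parts gives $\mathbb E[\xi_jF]=\sqrt{\sigma_j}\psi_j$. Therefore $\mathbb E\langle F,KG\rangle=T$.

Let $S$ be multiplication by $1\{|G|\le1\}/a$, so that $\partial F/\partial\xi_j=\sqrt{\sigma_j}S\psi_j$. Since $\mathbb EF=0$, the Gaussian Poincaré inequality, applied to each coordinate of $K^{1/2}F$, gives

$$\mathbb E\|F\|_K^2\le\mathbb E\operatorname{tr}(KS\Sigma S).$$

For every $\xi$, the operator $\frac49S\Sigma S$ belongs to $\mathcal C$ and has $p$-norm at most $r$. Thus $\mathbb E\|F\|_K^2\le\frac94\omega_p(r)\le\frac92T$. As $G$ is Gaussian, we also have $\mathbb E\|G\|_K^2=T$ and $\mathbb E\|G\|_K^4\le3T^2$.

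Let $E'=\{\|F\|_K^2\ge T/4\}$. Splitting on $E'$ and using Hölder's inequality,

$$T\le\mathbb E\,\|F\|_K\|G\|_K\le\frac T2+\Big(\frac92T\Big)^{1/2}(3T^2)^{1/4}\,\mathbb P(E')^{1/4}.$$

So $\mathbb P(E')\ge1/972$. Since $K1=0$, we have $\|h\|_K^2=\|F\|_K^2/36$, and hence $E'\subseteq E$. ∎

**Lemma 15 (information).** $\mathrm{KL}(P_1\|P_0)\le\frac u4\min\{\|\Sigma\|_1,\ w\|\Sigma\|_2^2\}$.

*Proof.* By Lemma 13(2), it suffices to bound $\mathbb E\|\mathbb E[h\mid D]\|^2$. By (9) with $\xi'=0$, this is at most $\mathbb E\|h\|^2\le\|\Sigma\|_1/16$. That gives the first bound.

For the second, let $\xi^{(j)}$ be $\xi$ with its $j$th coordinate set to zero. Independence of the coordinates, Lemma 13(1) and (9) give

$$I(\xi_j;D\mid\xi_{<j})\le I(\xi_j;D\mid\xi_{-j})\le\mathbb E\,\mathrm{KL}(P_{h(\xi)}\|P_{h(\xi^{(j)})})\le w\sigma_j/2.$$

We now use the coupling of Talagrand (1996). His inequality says that the increasing map $t$ carrying an absolutely continuous law $\pi$ on $\mathbb R$ to $N(0,1)$ satisfies

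$$\int(x-t(x))^2d\pi(x)\le2\,\mathrm{KL}(\pi\|N(0,1)).$$

Take $\pi$ to be the conditional law of $\xi_j$ given $(D,\xi_{<j})$, and set $\xi_j'=t(\xi_j)$. Then $\xi_j'$ is standard normal given $(D,\xi_{<j})$. Consequently $\xi'\sim N(0,I_J)$ is independent of $D$, and

$$\mathbb E(\xi_j-\xi'_j)^2\le2I(\xi_j;D\mid\xi_{<j})\le w\sigma_j.$$

Because $h$ is odd, $\mathbb E[h(\xi')\mid D]=0$. Jensen's inequality and (9) now yield

$$\mathbb E\|\mathbb E[h\mid D]\|^2\le\mathbb E\|h(\xi)-h(\xi')\|^2\le w\|\Sigma\|_2^2/16.\qquad∎$$

### 6.3 Difficulty of the parametric and non-parametric parts

Suppose first that $L\ge1000$. For the parametric part, take $p=1$ and $r=L/(1000u)$. For the non-parametric part, take $p=2$ and $r=\{L/(1000uw)\}^{1/2}$. If $\omega_p(r)=0$, that part is trivial by (1).

In either case, Lemma 15 gives $\mathrm{KL}(P_1\|P_0)\le L/4000$. Condition the prior on the event $E$ of Lemma 14. By Lemma 13(3),

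$$\mathrm{KL}(P_1^E\|P_0^E)\le L/4+1000\log2<L-\log2.$$

Both conditioned priors are supported on $\mathcal P(\varepsilon)$ with $\varepsilon^2=\omega_p(r)/288$, and every test has total error greater than $\alpha$. Hence $(\varepsilon^*)^2\ge\omega_p(r)/288$. By (1), the theorem follows for $L\ge1000$.

Now let $L<1000$. A test with total error at most $1/4$ can be run on $k$ independent data sets and combined by majority vote. The result has total error at most $2(3/4)^{k/2}$, which is below $e^{-1000}$ for an absolute constant $k$. This multiplies $u$ and $w$ by $k$. The case already proved and (1) complete the proof. ∎

## 7 Summary and discussion

We determined the minimax separation of mixed likelihood-free testing for every bounded kernel. The proportion $\delta$ enters only through the effective sample size $\delta^2(n_0\wedge m)$. Simulated background and experimental data thus play symmetric roles, and neither can replace the other. The signal sample serves only to learn the direction of the shift.

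Some questions remain. The tests in our upper bounds come from a minimax theorem, and we do not give an efficient algorithm that attains the optimal dependence on $\alpha$. Our lower bound in $R$ requires $(1+R)\varepsilon\le c\varepsilon_0$. We have also not treated $n_1>n_0$, $\delta>1/2$, or unbounded densities.

## References

- M. Charikar and A. Wirth. Maximizing quadratic programs: extending Grothendieck's inequality. *FOCS*, 2004.
- G. Cowan, K. Cranmer, E. Gross and O. Vitells. Asymptotic formulae for likelihood-based tests of new physics. *Eur. Phys. J. C*, 2011.
- B. Dussap, G. Blanchard and B.-E. Chérief-Abdellatif. Label shift quantification with robustness guarantees via distribution feature matching. *ECML PKDD*, 2023.
- P. R. Gerber, Y. Han and Y. Polyanskiy. Minimax optimal testing by classification. *COLT*, 2023.
- P. R. Gerber, T. Jiang, Y. Polyanskiy and R. Sun. Kernel-based tests for likelihood-free hypothesis testing. *NeurIPS*, 2023. arXiv:2308.09043.
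- P. R. Gerber and Y. Polyanskiy. Likelihood-free hypothesis testing. *IEEE Trans. Inf. Theory*, 2024.
- D. Huang and S. Meyn. Classification with high-dimensional sparse samples. *ISIT*, 2012.
- A. Iyer, S. Nath and S. Sarawagi. Maximum mean discrepancy for class ratio estimation: convergence bounds and kernel selection. *ICML*, 2014.
- Z. Jia and Y. Polyanskiy. Testing and estimation in orthosymmetric Gaussian sequence model. Preprint, 2025.
- G. Kumar, Y. Pote and J. Scarlett. Asymmetric likelihood-free hypothesis testing. arXiv:2610.29798, 2026.
- L. Le Cam. *Asymptotic Methods in Statistical Decision Theory*. Springer, 1986.
- Z. Lipton, Y.-X. Wang and A. Smola. Detecting and correcting for label shift with black box predictors. *ICML*, 2018.
- S. Maity, Y. Sun and M. Banerjee. Minimax optimal approaches to the label shift problem in non-parametric settings. *JMLR*, 2022. arXiv:2003.10443.
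- A. Makur and Y. Polyanskiy. Comparison of channels: criteria for domination by a symmetric channel. *IEEE Trans. Inf. Theory*, 2018.
- Y. Polyanskiy and Y. Wu. Strong data-processing inequalities for channels and Bayesian networks. In *Convexity and Concentration*, Springer, 2017.
- R. E. Rietz. A proof of the Grothendieck inequality. *Israel J. Math.*, 1974.
- M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.*, 1996.
- A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

## Appendix A. Proofs of the upper bounds

### A.1 Required lemmas

We use the following minimax theorem (Le Cam, 1986, Section 16.4). For two families dominated by a common probability measure, the least total error of a randomized test is attained. It equals the supremum of $1-\mathrm{TV}(P_0,P_1)$ over finite mixtures $P_0$ and $P_1$ of the two families.

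The next lemma transfers tests from a Gaussian experiment. Its replacement step is the tensorization argument for "less noisy" channels (Polyanskiy and Wu, 2017; Makur and Polyanskiy, 2018), applied to the Hellinger affinity.

**Lemma 16 (Gaussian comparison).** Let $\Theta_0$ and $\Theta_1$ be finite sets. Under a parameter $\theta$, we observe finitely many independent samples. The $i$th has size $N_i\ge1$ and density $f_{i,\theta}\le M$. Let $\mathcal V$ be the span of all these densities.

In the Gaussian experiment, we instead observe independent vectors in $\mathcal V$ with laws $N(f_{i,\theta},(8M/N_i)I)$. Suppose a test in this experiment has total error at most $\gamma$, and its rejection region has a Lebesgue-null boundary. Then any mixtures $P_0,P_1$ over $\Theta_0,\Theta_1$ in the sampling experiment satisfy

$$1-\mathrm{TV}(P_0,P_1)\le\sqrt{2\gamma}+2\sum_ie^{-N_i/6}.$$

*Proof.* Let $b_1,\dots,b_k$ be an orthonormal basis of $\mathcal V$, and let $N$ be large. Replace the $i$th sample by $N$ independent slots. Put $q_i=N_i/(2N)$ and $\eta_i^2=q_ik/(4M)$. For a density $f$, consider two kinds of slot:

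- An *erasure slot* contains a draw from $f$ with probability $q_i$, and is blank otherwise.
- A *sign slot* contains a uniform index $J\le k$ and a random sign $S$ with conditional mean $\eta_i\langle f,b_J\rangle$.

Since $\|f\|\le\sqrt M$, these means lie in $[-1/2,1/2]$ for large $N$. The laws of both kinds of slot are affine in $f$.

Two random signs with means $x,x'\in[-1/2,1/2]$ have $H^2\le(x-x')^2$. So for densities $f,f'\in\mathcal V$ bounded by $M$,

$$H^2_{\rm sign}\le\frac{\eta_i^2}k\|f-f'\|^2=\frac{q_i}{4M}\|f-f'\|^2\le q_iH^2(f,f')=H^2_{\rm erasure}.\tag{10}$$

Change the slots from erasure to sign, one at a time. At each step, let $o$ be the contents of the other slots, with densities $p_0(o),p_1(o)$ under the two mixtures. Given $o$, the current slot is generated from the posterior mean density under the respective prior. That density lies in $\mathcal V$ and is bounded by $M$. The Hellinger affinity of the two mixtures is

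$$\int\sqrt{p_0(o)p_1(o)}\,\{1-H^2(o)/2\},$$

where $H^2(o)$ compares the two conditional laws of the slot. By (10), no change decreases this affinity.

In the experiment with only sign slots, form $\frac k{N\eta_i}\sum Sb_J$ from the $i$th group. This has mean $f_{i,\theta}$, its covariance tends to $(8M/N_i)I$, and its summands have norm $O(N^{-1/2})$. By the central limit theorem, the Gaussian test applied to these vectors has total error at most $\gamma+o(1)$.

A test with errors $\gamma_0,\gamma_1$ bounds the affinity by $\sqrt{\gamma_0}+\sqrt{\gamma_1}$. So the affinity is at most $\sqrt{2\gamma}+o(1)$, for the sign experiment and hence for the erasure experiment. The affinity is an upper bound on $1-\mathrm{TV}$.

Finally, the erasure experiment can be simulated from the original samples, unless some group has more than $N_i$ non-blank slots. By Chernoff's bound this has probability at most $\sum_ie^{-N_i/6}$ under each hypothesis. Let $N\to\infty$. ∎

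**Lemma 17 (bilinear forms).** Let $V\sim N(a,v^2I)$ and $W\sim N(b,v'^2I)$ be independent, and let $Q$ be positive semidefinite. With probability at least $1-7e^{-\ell}$,

$$|\langle V,QW\rangle-\langle a,Qb\rangle|\le\sqrt{2\ell}\,\big(v\|Qb\|+v'\|Qa\|\big)+vv'\big(\sqrt{2\ell}\,\|Q\|_2+2\ell\|Q\|_{\rm op}\big).$$

*Proof.* Write $V=a+v\xi$ and $W=b+v'\xi'$. The two terms linear in the noise are Gaussian. Given $\xi'$, the term $\langle\xi,Q\xi'\rangle$ is Gaussian with standard deviation $\|Q\xi'\|$. By Gaussian concentration, $\|Q\xi'\|\le\|Q\|_2+\sqrt{2\ell}\|Q\|_{\rm op}$ with probability at least $1-e^{-\ell}$. Apply the two-sided Gaussian tail bound to the three terms. ∎

**Proposition 18.** There is a constant $A\ge1$, depending only on $M$, with the following property. Consider a family of triples of densities bounded by $M$, written $z=f+\nu\Delta+\rho$ with $\Delta=g-f$, where $\nu=0$ or $\nu\ge\delta$. Let $R\ge0$, and if $R>0$ assume $n_1\ge u$.

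Suppose every finite subfamily admits a positive semidefinite $Q$ such that its members satisfy

$$q:=\langle\Delta,Q\Delta\rangle\ge1,\qquad\langle\rho,Q\Delta\rangle=0,\qquad\langle\rho,Q\rho\rangle\le R^2q,$$

and such that

$$\|Q\|_{\rm op}\le\frac u{AL},\qquad\|Q\|_2^2\le\frac{uw}{AL},\qquad R^2\|Q\|_{\rm op}\le\frac{\delta^2n_1}{AL}.\tag{11}$$

Then some test has total error at most $\alpha$ on the whole family.

*Proof.* By the minimax theorem, it suffices to show $1-\mathrm{TV}\le\alpha$ for mixtures over a finite subfamily. Compress its operator $Q$ to the span $\mathcal V$ of its densities. This preserves all the hypotheses.

We have $\|\Delta\|^2\le2M$ and $q\ge1$, so (11) forces $u\ge AL/(2M)$. We use $Y$ only when $n_1\ge u$. Thus every sample we use has size at least $u$, which is at least $2$ for large $A$. Split each such sample into halves, each containing at least a third of it. Let $X',\dots,Z''$ be the Gaussian vectors that Lemma 16 attaches to the halves.

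Both (3) and (4) have the form $\langle V,QW\rangle$ with independent Gaussian $V$ and $W$. Adding up variances gives, in both cases,

$$v^2\le96M/u,\qquad v'^2\le96M/w.$$

Here we used $w\le2n_1$ for (3), and $w\le2u$ for (4). Take $\ell=6L$. By (11), for large $A$ each of the following is at most $1/20$:

$$v\sqrt{2\ell\|Q\|_{\rm op}},\quad v'\sqrt{2\ell\|Q\|_{\rm op}},\quad \frac R\delta v'\sqrt{2\ell\|Q\|_{\rm op}},\quad vv'\sqrt{2\ell}\|Q\|_2,\quad 2\ell vv'\|Q\|_{\rm op}.$$

Put $x=\nu/\delta$, so that $x=0$ or $x\ge1$. We apply Lemma 17 together with $\|Qa\|^2\le\|Q\|_{\rm op}\langle a,Qa\rangle$.

*Case $n_1\ge u$.* In (3), the means are $a=(x-\frac12)\Delta+\rho/\delta$ and $b=\Delta$. Thus $\langle a,Qb\rangle=(x-\frac12)q$. The deviation is at most

$$\tfrac1{20}\big\{(2+|x-\tfrac12|)\sqrt q+2\big\}<|x-\tfrac12|\,q,$$

since $q\ge1$ and $|x-\frac12|\ge\frac12$. So the statistic has the correct sign.

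*Case $n_1<u$.* Here $R=0$, so $Q\rho=0$. The statistic in (4) is within $(x\sqrt q+1)/10$ of $x^2q$. It is therefore at most $1/10$ under $H_0$ and at least $4/5$ under $H_1$.

In both cases the Gaussian test has total error at most $14\alpha^6$. The boundary of its rejection region lies in the zero set of a nonzero polynomial. Lemma 16 gives

$$1-\mathrm{TV}\le\sqrt{28}\,\alpha^3+12e^{-u/18}.$$

The first term is at most $\alpha/2$ because $\alpha\le1/4$. The second is at most $\alpha/2$ for large $A$. ∎

### A.2 Proof of Theorem 4

Let $r_1=AL/u$ and $r_2=\{AL/(uw)\}^{1/2}$. By (1), it suffices to find a test whenever

$$\varepsilon^2>M^2\{\omega_1(r_1)+\omega_2(r_2)\}.$$

We verify the hypotheses of Proposition 18 with $\rho=0$ and $R=0$.

Let $\Delta_1,\dots,\Delta_k$ be the differences $g-f$ in a finite subfamily. Let $\mathcal Q$ be the compact convex set of positive semidefinite operators on their span with $\|Q\|_{\rm op}\le1/r_1$ and $\|Q\|_2\le1/r_2$. These are the bounds in (11).

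For a probability vector $\pi$, put $\Sigma=M^{-2}\sum_i\pi_i\Delta_i\otimes\Delta_i$. Then $\Sigma\in\mathcal C$, and $\operatorname{tr}(K\Sigma)>\omega_1(r_1)+\omega_2(r_2)$. Split $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ contains the eigenvalues above $1/w$. Both parts belong to $\mathcal C$. By Definition 2, at least one of the following holds.

- **$\|\Sigma_1\|_1>r_1$.** Let $\Pi$ project onto the range of $\Sigma_1$, and take $Q=\Pi/\|\Sigma_1\|_1$. Then $\|Q\|_{\rm op}\le1/r_1$. The rank of $\Pi$ is at most $w\|\Sigma_1\|_1$, so $\|Q\|_2^2\le w/r_1=1/r_2^2$.
- **$\|\Sigma_2\|_2>r_2$.** Take $Q=\Sigma_2/\|\Sigma_2\|_2^2$. Then $\|Q\|_2\le1/r_2$ and $\|Q\|_{\rm op}\le1/(wr_2^2)=1/r_1$.

In either case $Q\in\mathcal Q$ and $\operatorname{tr}(Q\Sigma)=1$. The map $(Q,\pi)\mapsto\operatorname{tr}(Q\Sigma)$ is bilinear. Von Neumann's minimax theorem therefore gives a single $Q\in\mathcal Q$ with $\langle\Delta_i,Q\Delta_i\rangle\ge M^2\ge1$ for all $i$. ∎

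### A.3 Proof of Theorem 10

Apply Proposition 18 with $Q=K/\varepsilon^2$. The conditions on $\Delta$ and $\rho$ follow from Definition 8. We have $n_1=n\ge u$ and $w\ge n$, so (7) with $a=A$ implies (11). ∎

### A.4 Proof of the upper bound in Theorem 12

The class is empty for $\varepsilon>2$, so let $\varepsilon\le2$. Divide $[0,1]^d$ into $k^d$ equal cubes. Let $\Pi$ project onto the functions that are polynomials of degree less than $\beta$ on each cube. By Taylor's theorem, $\|\Delta-\Pi\Delta\|\le Ck^{-\beta}$.

Choose $k\asymp\varepsilon^{-1/\beta}$ so that this is at most $\varepsilon/2$. Since $\|\Delta\|\ge\int|\Delta|\ge\varepsilon$, the operator $Q=4\Pi/\varepsilon^2$ satisfies

$$\langle\Delta,Q\Delta\rangle\ge1,\qquad\|Q\|_{\rm op}=4\varepsilon^{-2},\qquad\|Q\|_2^2\lesssim\varepsilon^{-4-d/\beta}.$$

Proposition 18 applies as soon as $u\varepsilon^2$ and $uw\varepsilon^{4+d/\beta}$ both exceed a large multiple of $L$. ∎

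## Appendix B. Additional detail for the lower bounds

### B.1 Proof of Theorem 9

Since $\mathcal P(\varepsilon)\subseteq\mathcal P(\varepsilon,R)$, Theorem 3 gives

$$\omega_1(L/u)+\omega_2\big(\sqrt{L/(uw)}\big)\le C'\varepsilon^2$$

for an absolute constant $C'$. For small $c$, the right side is less than $\varepsilon_0^2$. By (2), both $\lambda_1L/u$ and $\|\lambda\|_2\sqrt{L/(uw)}$ are then at most $C'\varepsilon^2$. As $w\le2n$, this proves the first and third conditions of (7). When $R\le1$, the second follows from the first.

Let $R>1$. Put $\varphi_j=e_j/\sqrt{\lambda_j}$ for $j=1,2$. These functions have mean zero, are orthonormal for $\|\cdot\|_K$, and are bounded by $1/\varepsilon_0$. With $b=2\delta\varepsilon/R\le\varepsilon$, take

$$f=1,\qquad z=1+R\varepsilon\varphi_1,\qquad g_0=1+\varepsilon\varphi_2,\qquad g_1=g_0+b\varphi_1.$$

For $c\le1/4$, all these densities lie in $[1/2,3/2]$. For both $g=g_0$ and $g=g_1$, we have $\|\Delta\|_K\ge\varepsilon$ and $\|\rho\|_K\le\|z-f\|_K=R\varepsilon$. So both triples belong to $\mathcal P(\varepsilon,R)$.

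The first triple has $\nu=0$. The second has $\nu=R\varepsilon b/(\varepsilon^2+b^2)\ge\delta$. Only the law of $Y$ differs between them, so their divergence is at most

$$\frac{2nb^2}{\lambda_1}=\frac{8n\delta^2\varepsilon^2}{R^2\lambda_1}.$$

By the Bretagnolle–Huber inequality, this must be at least $L-\log2\ge L/2$. That is the second condition of (7). ∎

### B.2 Proof of the lower bound in Theorem 12

Fix a nonzero smooth function $\varphi$, compactly supported in $(0,1)^d$, with integral zero. For an integer $k\ge1$ and $j\in\{0,\dots,k-1\}^d$, put $\varphi_j(x)=k^{-\beta}\varphi(kx-j)$. Let $h=\sum_j\xi_j\varphi_j$, with independent uniform signs $\xi_j$.

Scale $\varphi$ so that $h$ has Hölder norm at most $1/2$ for all $k$ and all signs. Then the triples of Section 6.1 lie in the Hölder ball. With $c_\varphi=\int|\varphi|$, we have $\int|h|=c_\varphi k^{-\beta}$. For $\varepsilon\le c_\varphi$, choose $k=\lfloor(c_\varphi/\varepsilon)^{1/\beta}\rfloor$, so that $\varepsilon\le\int|h|\le2^\beta\varepsilon$.

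Pinsker's inequality and Lemma 13(1), applied with $h'=h-\xi_j\varphi_j$, give

$$\mathbb E\big(\mathbb E[\xi_j\mid D]\big)^2\le2I(\xi_j;D)\le2I(\xi_j;D\mid\xi_{-j})\le16w\|\varphi_j\|^2.$$

The left side is also at most $1$. The bumps are orthogonal, and $\|\varphi_j\|^2\asymp k^{-2\beta-d}$. Lemma 13(2) therefore yields

$$\mathrm{KL}(P_1\|P_0)\lesssim u\min\{\varepsilon^2,\ w\varepsilon^{4+d/\beta}\}.$$

If $\varepsilon$ is at most a small multiple of the rate in Theorem 12, this divergence is less than $L/2\le L-\log2$. Every test then has total error greater than $\alpha$. ∎
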